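\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Prescribed monodromy of cone spherical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when an array of conical angles and a representation in $\SO(3)$ with infinite image come from the same cone spherical metric. The answer is complete in positive genus, and in genus zero for dihedral representations. It refines the classification of Gendron and Tahar, where the monodromy is only required to be dihedral. In positive genus and for fixed angles, the criterion also holds for all but finitely many conjugacy classes of representations with finite image.
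\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g$ with $n\geq1$ marked points $x_1,\dots,x_n$, and let $\theta=(\theta_1,\dots,\theta_n)$ be positive numbers different from $1$. A metric of curvature $1$ with a conical singularity of angle $2\pi\theta_j$ at each $x_j$ has area $2\pi\chi$, where
$$\chi=2-2g+\sum(\theta_j-1).$$
It also has a monodromy representation $\rho\colon\Pi\to\SO(3)$, where $\Pi=\pi_1(S\setminus\{x_1,\dots,x_n\})$. One can ask which angles occur, which representations occur, and which pairs $(\theta,\rho)$ occur.

For the angles, Mondello and Panov proved that $\chi>0$ suffices in positive genus \cite{MP2}. Genus zero is treated in \cite{MP1} and, for co-axial monodromy, by Eremenko in \cite{Er}. Building on \cite{SCLX}, Gendron and Tahar \cite{GT} classified the angles of metrics with \emph{dihedral} monodromy, meaning that some axis is preserved. Their theorem produces a dihedral representation, but does not allow us to choose it.

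The representations were determined by Faraco and Gupta \cite{FG}. This fixes the angles only modulo $2\pi$, and they point out that prescribing both is more delicate. For pairs, the closest result is that of Le Fils \cite{LF}, who treats the case where every $\theta_j$ is an integer. The co-axial case is also closely related to the realization of periods by Abelian differentials with simple poles \cite{CFG,CF}.

In this paper we treat pairs with arbitrary angles. The general strategy is the one of \cite{LF}: the realized representations form an open set invariant under the mapping class group, so it is enough to realize one point in each orbit closure.

\subsection{Main results}

We say that $\rho$ is \emph{realized} if it is conjugate to the monodromy of a cone spherical metric with angles $2\pi\theta$. Let $\gamma_j$ be a positive loop around $x_j$.

\begin{defn}
The pair $(\theta,\rho)$ is \emph{compatible} if $\rho$ has a lift $\hat\rho\colon\Pi\to\SU(2)$ such that $\tr\hat\rho(\gamma_j)=-2\cos\pi\theta_j$ for all $j$.
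\end{defn}

Compatibility and the inequality $\chi>0$ are necessary (Lemma~\ref{lem:lift}), and \emph{we assume both in the four theorems below}. An infinite subgroup of $\SO(3)$ is either dense or preserves a unique axis. In the latter case it is \emph{co-axial} if it fixes the axis pointwise, and \emph{strictly dihedral} otherwise.

\begin{defn}\label{def:t}
If $\rho$ preserves an axis, we split the indices into three sets:
\begin{itemize}
\item $E$ consists of the $j$ such that $\theta_j\in\Z$;
\item $O$ consists of the $j$ such that $\rho(\gamma_j)$ reverses the axis;
\item $P$ consists of the remaining indices.
\end{itemize}
The set $O$ has even cardinality and $\theta_j\in\frac12+\Z$ for $j\in O$. We define the integer
$$t=2-2g-|P|+\sum_{j\in E\cup O}(\theta_j-1).$$
If $t\geq0$, the \emph{residue list} $R$ is formed by the $\theta_j$ for $j\in P$, together with $t$ entries equal to $1$. Its sum is $\chi$. If $R$ is proportional to a vector of coprime positive integers, $D$ denotes the sum of these integers.
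\end{defn}

\begin{thm}\label{thm:dih}
Suppose that the image of $\rho$ is infinite and strictly dihedral. Then $\rho$ is realized if and only if $t\geq0$ and none of the following holds, up to reordering $R$:
\begin{enumerate}[(a)]
\item $g=1$, $O=\emptyset$, $|E|=1$, and $R$ consists of an even number of equal entries;
\item $g=1$, $E=\emptyset$, $O=\{i,j\}$, $\theta_i=\theta_j+1$, and all entries of $R$ are equal;
\item $g=0$, $E=\emptyset$, $O=\{i,j\}$, $\theta_i=\theta_j+1$, and $R=(A,A,B,\dots,B)$, possibly with no $B$;
\item $g=0$, $E=\emptyset$, $O=\{i,j\}$, $\theta_i=\theta_j$, and $R=(A,B,C,\dots,C)$ with at least one $C$, where one of $A,B,C$ is the sum of the other two;
\item $g=0$, $O=\{i,j\}$, $D$ is defined, and either $D$ is odd with $D<2\max(\theta_i,\theta_j)$, or $D$ is even with $D<2\theta_i+2\theta_j$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:coax}
Suppose that the image of $\rho$ is infinite and co-axial, and orient the axis. Then $\rho$ is realized if and only if:
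\begin{enumerate}
\item there are signs $(\epsilon_j)_{j\in P}$ such that $\rho(\gamma_j)$ is the rotation of angle $2\pi\epsilon_j\theta_j$ and $t-|\sum_{P}\epsilon_j\theta_j|$ is a nonnegative even integer;
\item if $g=0$ and $D$ is defined, then $D\geq2\theta_j$ for every $j\in E$.
\end{enumerate}
\end{thm}

When $g=1$ and $n=2$, let $\sigma$ be the mapping class of the elliptic involution $z\mapsto x_1+x_2-z$. It does not depend on the complex structure.

\begin{thm}\label{thm:dense}
Suppose that $g\geq1$ and that the image of $\rho$ is dense. Then $\rho$ is realized, with exactly one family of exceptions: $g=1$, $n=2$, $|\theta_1-\theta_2|=1$, $2\theta_1\notin\Z$, and $\rho\circ\sigma$ is conjugate to $\rho$.
\end{thm}

\begin{thm}\label{thm:finite}
For given $g$ and $\theta$, there is a number $N$ such that Theorems~\ref{thm:dih} and~\ref{thm:coax} remain true for representations whose image has finite order greater than $N$. In particular, for $g\geq1$ these theorems and Theorem~\ref{thm:dense} decide the realization problem for all but finitely many conjugacy classes of representations in $\SO(3)$.
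\end{thm}

The lists in Theorems~\ref{thm:dih} and~\ref{thm:coax} come from the obstructions for differentials found in \cite{GTa,GTq}, as in \cite{GT}. What is new there is that they are the only obstructions for \emph{each} representation. The obstruction in Theorem~\ref{thm:dense} has a different origin. We do not treat dense representations in genus zero, nor the finitely many classes left out by Theorem~\ref{thm:finite}.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:rep} contains the conventions and two deformation lemmas.
\item Section~\ref{sec:diff} recalls the existence theorems for differentials and translates them into statements on metrics.
\item Section~\ref{sec:dih} proves Theorems~\ref{thm:dih},~\ref{thm:coax} and~\ref{thm:finite}.
\item Section~\ref{sec:orbits} studies the orbits of dense representations.
\item Section~\ref{sec:dense} proves Theorem~\ref{thm:dense} and compares our results with earlier ones.
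\end{itemize}

\section{From representations to spherical metrics}\label{sec:rep}

\subsection{Loops and quaternions}

We view $\SU(2)$ as the unit quaternions, so that $\tr=2\re$. The lifts of half-turns are the elements with real part zero. For a noncentral $u$, let $T_u$ be the circle subgroup containing $u$ and $N_u$ its normalizer. The set $N_u\setminus T_u$ consists of the unit quaternions orthogonal to $T_u$. When a representation is understood, a loop and its image in $\SU(2)$ are denoted by the same letter.

A \emph{standard system} is a usual system of simple generators of $\Pi$ with
$$[a_1,b_1]\cdots[a_g,b_g]\,\gamma_1\cdots\gamma_n=1,\qquad [a,b]=aba^{-1}b^{-1},$$
the marked points being listed in any order. Its first pair $(a,b)=(a_1,b_1)$ is called a \emph{handle}. Two simple loops crossing once form a handle, after reversing one of them if needed. Dehn twists replace $(a,b)$ by $(ab,b)$ or $(a,ba)$ and fix the other generators.

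Cutting along $a_2,\dots,a_g$, we write the relation as
\begin{equation}\label{eq:fact}
[a,b]\,c_1\cdots c_k=1,\qquad k=2g-2+n,
\end{equation}
where the $c$'s are the loops $a_i$, $b_ia_i^{-1}b_i^{-1}$ ($i\geq2$) and $\gamma_j$. The braid moves $(c_i,c_{i+1})\mapsto(c_{i+1},c_{i+1}^{-1}c_ic_{i+1})$ give other factorizations, and can bring any factor to the left without changing it. An \emph{outer loop} is an initial product $c=c_1\cdots c_r$ in one of these factorizations. Sliding the handle across $c$ turns the relation $[a,b]cd=1$ into
\begin{equation}\label{eq:slide}
[ca,b]\,(bcb^{-1})\,(cdc^{-1})=1,
\end{equation}
so $(ca,b)$ is again a handle.

\subsection{Deformations}

The next two lemmas are standard; compare \cite{MP1}, \cite[Proposition~A.1]{EMP} and \cite{LF}.

\begin{lem}\label{lem:lift}
If $\rho$ is realized, then $\chi>0$ and $(\theta,\rho)$ is compatible.
\end{lem}

\begin{proof}
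The area is $2\pi\chi$. Let $f$ be a developing map, and choose a square root of the canonical bundle of the closed surface. Then $(df)^{-1/2}$ and $f\,(df)^{-1/2}$ are multivalued sections of its dual, and their monodromy lifts $\rho$ to $\SU(2)$. Their exponents at $x_j$ are $(1\pm\theta_j)/2$, so the local monodromy has trace $-2\cos\pi\theta_j$.
\end{proof}

\begin{lem}\label{lem:open}
Suppose that $\rho$ is realized.
\begin{enumerate}
\item Every $\rho'$ close enough to $\rho$, with $\rho'(\gamma_j)$ conjugate to $\rho(\gamma_j)$ for all $j$, is realized.
\item If $\rho$ preserves an axis, the metric can be chosen so that no $x_j$ with $j\in E$ develops to an endpoint of this axis.
\end{enumerate}
\end{lem}

\begin{proof}
Triangulate the surface by small geodesic triangles, with the $x_j$ among the vertices. Move the developed vertices slightly and $\rho'$-equivariantly, sending a lift of $x_j$ to a fixed point of its local monodromy. The new triangles are nondegenerate and glue to a metric with monodromy $\rho'$. At each vertex the total angle is close to the old one and congruent to it modulo $2\pi$, hence equal to it. For (2), take $\rho'=\rho$; a vertex with trivial local monodromy can be moved freely.
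\end{proof}

We also need to split off singularities with integer angle.

\begin{lem}\label{lem:split}
Let $\alpha>0$ and let $m_1,\dots,m_r$ be positive integers. A singularity of angle $2\pi(\alpha+\sum m_k)$ can be replaced by singularities of angles $2\pi\alpha$, $2\pi(m_1+1),\dots,2\pi(m_r+1)$ without changing the monodromy. The local monodromy at the last $r$ points is trivial.
\end{lem}

\begin{proof}
Put $\beta=\alpha+\sum m_k$. In a local coordinate the developing map is $z^\beta$. For small distinct nonzero numbers $z_k$, let
$$F(z)=\beta\int_0^z w^{\alpha-1}\prod(w-z_k)^{m_k}\,dw .$$
On a fixed annulus $F/z^\beta$ is single-valued and close to $1$, so $F=h^\beta$ with $h$ holomorphic and close to the identity. We use $h$ to glue in a disk carrying the metric pulled back by $F$.
\end{proof}

\subsection{The mapping class group}

Let $\Gamma$ be the group of automorphisms of $\Pi$ induced by orientation-preserving homeomorphisms fixing each $x_j$. It preserves the set of realized representations. Let $\mathcal R$ be the real algebraic set of all $\hat\rho\colon\Pi\to\SU(2)$ with $\tr\hat\rho(\gamma_j)=-2\cos\pi\theta_j$. Let $\mathcal X$ be the set of conjugacy classes of irreducible elements of $\mathcal R$. We use three published results, all with $g\geq1$.

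\begin{thm}[{\cite[Theorem A]{MP2}}]\label{thm:MP}
If $\chi>0$, some cone spherical metric has angles $2\pi\theta$.
\end{thm}

\begin{thm}[\cite{Go1,Go2,GX}]\label{thm:Go}
The space $\mathcal X$ is an analytic symplectic manifold, and $\Gamma$ acts ergodically for the symplectic measure. For a simple closed curve $c$, consider the Hamiltonian flow of its trace. The trajectory through a point where $c$ has infinite order is the closure of the orbit of that point under the Dehn twist along $c$.
\end{thm}

\begin{thm}[\cite{BGMW}]\label{thm:BGMW}
If the conjugacy class of a semisimple representation $\Pi\to\mathrm{SL}(2,\mathbb C)$ has a finite $\Gamma$-orbit, then its image is finite or normalizes a maximal torus.
\end{thm}

\section{Differentials with prescribed singularities}\label{sec:diff}

We fix an oriented axis, with endpoints $0$ and $\infty$ in the Riemann sphere, and assume $\chi>0$. The following two theorems are stated in the notation of Definition~\ref{def:t}; see also \cite[Theorems~3.1--3.4]{GT}.

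\begin{thm}[\cite{GTq}]\label{thm:quad}
Suppose that $t\geq0$, and that $O\neq\emptyset$ if $g=0$. Consider quadratic differentials in genus $g$ that are not squares, whose singularities are a point of order $2\theta_j-2$ for each $j\in E\cup O$ and a double pole with leading term $r^2dz^2/z^2$ for each entry $r$ of $R$. Such a differential exists if and only if none of the cases (a)--(e) of Theorem~\ref{thm:dih} holds.
\end{thm}

\begin{thm}[\cite{GTa}]\label{thm:ab}
Suppose that $O=\emptyset$ and $t\geq0$, and give signs to the entries of $R$ so that their sum is zero. Consider Abelian differentials in genus $g$ whose singularities are a zero of order $\theta_j-1$ for each $j\in E$ and simple poles with these residues. Such a differential exists if and only if condition (2) of Theorem~\ref{thm:coax} holds.
\end{thm}

By the contraction flow \cite[Section~3.3]{GT}, \cite[Section~5.4]{Ta}, such a differential can be deformed within its stratum, with constant residues, to a union of half-infinite cylinders glued along their boundaries. Replacing each cylinder by a hemispherical cone with the same boundary length gives a cone spherical metric \cite[Section~2.5]{GT}. Its developing map is $\exp\int\sqrt q$, respectively $\exp\int\omega$. A point of order $2\theta_j-2$ of $q$, or $\theta_j-1$ of $\omega$, acquires the angle $2\pi\theta_j$. The pole associated with an entry $r$ of $R$ acquires the angle $2\pi r$.

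\begin{defn}
The \emph{type} of a representation preserving the axis is the set $O$ if some element reverses the axis. Otherwise it is the list of rotations $\rho(\gamma_1),\dots,\rho(\gamma_n)$. We speak of dihedral and co-axial types respectively.
\end{defn}

The conditions in Theorems~\ref{thm:dih} and~\ref{thm:coax} depend only on $g$, $\theta$ and the type. The next statement is the argument of \cite{GT}, carried out one type at a time.

\begin{prop}\label{prop:one}
Some representation of a given type is realized if and only if this type satisfies the conditions of Theorem~\ref{thm:dih} (dihedral types) or Theorem~\ref{thm:coax} (co-axial types).
\end{prop}

\begin{proof}
Let $f$ be the developing map of a metric of this type, chosen as in Lemma~\ref{lem:open}(2). The monodromy acts by maps $z\mapsto\lambda z^{\pm1}$ with $|\lambda|=1$. Hence $q=(df/f)^2$ is single-valued, and it is a square exactly for co-axial types.

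For $j\in O$ the point $x_j$ develops on the unit circle. So $q$ has order $2\theta_j-2$ at $x_j$ for all $j\in E\cup O$. For $j\in P$ it has a double pole with leading coefficient $\theta_j^2$. Its other singularities are the regular points where $f\in\{0,\infty\}$, which are double poles with leading coefficient $1$. As $q$ has degree $4g-4$, there are exactly $t$ of them, so $t\geq0$.

For a dihedral type, Theorem~\ref{thm:quad} excludes (a)--(e). For a co-axial type, $df/f$ has residues $\epsilon_j\theta_j$, where $\rho(\gamma_j)$ is the rotation of angle $2\pi\epsilon_j\theta_j$, and $t$ residues $\pm1$. The residue theorem gives (1) and Theorem~\ref{thm:ab} gives (2).

Conversely, in the co-axial case (1) lets us choose $t$ residues $\pm1$ balancing the $\epsilon_j\theta_j$. In both cases the theorems above provide a differential, and then a metric. A loop reverses the axis exactly when it changes the sign of $\sqrt q$, so the metric has the required type.
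\end{proof}

\section{Spherical structures with dihedral monodromy}\label{sec:dih}

\subsection{Tori of representations}

Let $\eta\colon\Pi\to\{\pm1\}$ record whether a loop preserves or reverses the axis. For a loop $\lambda$ with $\eta(\lambda)=1$, let $\ell_\lambda\in\R/\Z$ be its rotation angle divided by $2\pi$. We attach to each type a torus $\TT$ of representations, up to conjugation by rotations about the axis. Its coordinates are the $\ell_\lambda$ for $\lambda$ in a set $\mathcal B$ of simple loops, divided into \emph{blocks}.

For a co-axial type, $\TT$ consists of all representations of that type, and the blocks are the pairs $\{a_i,b_i\}$.

For a dihedral type, take a standard system in which $O=\{1,\dots,2m\}$. Let $\{e^{i\varphi}\}$ be the circle of $\SU(2)$ corresponding to the axis. Then $\TT$ consists of the representations that have a lift with $\gamma_j=-e^{i\pi\theta_j}$ for all $j\notin O$, and whose character $\eta$ is as follows.
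\begin{itemize}
\item If $m\geq1$, then $\eta=1$ on all $a_i,b_i$. The blocks are the pairs $\{a_i,b_i\}$ and, if $m\geq2$, the chain $\{\delta_1,\dots,\delta_{2m-2}\}$, where $\delta_k=\gamma_k\gamma_{k+1}$. These are indeed coordinates: conjugation normalizes $\gamma_1$, and the relation determines $\gamma_{2m}$.
\item If $m=0$, then $a_1$ is the only generator with $\eta=-1$. The blocks are the pairs $\{a_i,b_i\}$ with $i\geq2$. Here conjugation normalizes $a_1$, and the relation $b_1^2=\gamma_1\cdots\gamma_n$ in $\SU(2)$ determines the image of $b_1$ in $\SO(3)$.
\end{itemize}
The dimension $d$ of $\TT$ is $2g$ for co-axial types and $2g-2+|O|$ for dihedral types.

\begin{lem}\label{lem:normal}
Every compatible representation of the given type is in the $\Gamma$-orbit of a point of $\TT$.
\end{lem}

\begin{proof}
Only dihedral types need a proof. If $O\neq\emptyset$, two characters with the same set $O$ differ by an element of $H^1(S;\Z/2)$. Pushing $x_1$ along a loop changes $\eta$ by the Poincar\'e dual of that loop, so $\eta$ can be put in the required form. If $O=\emptyset$, the same holds because $\Gamma$ is transitive on the nonzero elements of $H^1(S;\Z/2)$.

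Now a lift in $\mathcal R$ has $\gamma_j=-e^{\pm i\pi\theta_j}$ for $j\notin O$. Push such a point $x_j$ along a loop with $\eta=-1$. This preserves $\eta$, since $\eta(\gamma_j)=1$. It conjugates $\gamma_j$ by an element with $\eta=-1$, and conjugates each other $\gamma_i$ by a product of conjugates of $\gamma_j^{\pm1}$. So it changes the sign at $j$ and at no other index outside $O$.
\end{proof}

The next lemma extends to punctured surfaces the description of dihedral orbit closures in \cite{LF}.

\begin{lem}\label{lem:torus}
Suppose $d>0$. Let $Z\subsetneq\TT$ be closed and invariant under the Dehn twists along simple curves with $\eta=1$. Then $Z$ is finite, and its points have finite image.
\end{lem}

\begin{proof}
Let $\tau$ be the involution of the double cover defined by $\eta$. For loops $c,\lambda$ with $\eta=1$ and lifts $\tilde c,\tilde\lambda$, put $\langle c,\lambda\rangle=(\tilde c-\tau\tilde c)\cdot\tilde\lambda$. This pairing is bilinear and skew-symmetric. If $c$ is simple, the twist along $c$ lifts to the product of the twists along $\tilde c$ and $\tau\tilde c$. With a suitable direction of twisting, it therefore acts on $\TT$ by
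$$x\longmapsto x+\ell_c(x)\,v_c,\qquad v_c=(\langle c,\lambda\rangle)_{\lambda\in\mathcal B}\in\Z^d.$$
On $\mathcal B$ the only nonzero pairings are $\langle a_i,b_i\rangle=\pm1$ and $\langle\delta_k,\delta_{k+1}\rangle=\pm2$. The chain has even length, so the vectors $v_\lambda$, $\lambda\in\mathcal B$, span $\R^d$.

Let $\lambda_0$ be the first loop of the first block. Enlarge $\mathcal B$ to a set $\mathcal C$ by adding the simple loops $\lambda_0\lambda$, where $\lambda$ is the first loop of any other block. Join $c,c'\in\mathcal C$ when $\langle c,c'\rangle\neq0$. This graph is connected, and two loops are joined exactly when $\ell_{c'}$ is nonconstant in the direction $v_c$.

Suppose that $Z$ is infinite. Some coordinate $\ell_c$ takes infinitely many values on $Z$. Choose $x_k\to x$ in $Z$ such that the order of $\ell_c(x_k)$ in $\R/\Z$ tends to infinity or is infinite. Twisting along $c$ and passing to the limit gives $x+\R v_c\subset Z$.

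Assume that $x+V\subset Z$, where $V$ is spanned by the $v_c$ for $c$ in a connected proper subset of $\mathcal C$. Let $c'$ be adjacent to this subset. Then $\ell_{c'}$ is irrational on a dense subset of $x+V$, so $x+V+\R v_{c'}\subset Z$. By induction $Z=\TT$, a contradiction.

Thus $Z$ is finite. At a point of $Z$, the number $\ell_c$ is then rational for each simple $c$ with $\eta(c)=1$ and $v_c\neq0$. This applies to the loops of $\mathcal B$. It also applies to $\lambda_0\gamma_j$ for $j\in P$, which has the same vector as $\lambda_0$, so $\theta_j$ is rational. By the description of $\TT$, the rotations about the axis in the image form a finite group.
\end{proof}

\subsection{Strict dihedral and co-axial cases}

\begin{prop}\label{prop:all}
Suppose that a type satisfies the conditions of Theorem~\ref{thm:dih} or~\ref{thm:coax}. If $d=0$, every compatible representation of this type is realized. If $d>0$, all but finitely many points of $\TT$ are realized, and the others have finite image.
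\end{prop}

\begin{proof}
By Proposition~\ref{prop:one} and Lemmas~\ref{lem:lift} and~\ref{lem:normal}, some point of $\TT$ is realized. If $d=0$, it is the only point, and we conclude by Lemma~\ref{lem:normal}. If $d>0$, the unrealized points form a proper invariant subset, which is closed by Lemma~\ref{lem:open}. Lemma~\ref{lem:torus} applies to it.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dih},~\ref{thm:coax} and~\ref{thm:finite}]
The conditions are necessary by Proposition~\ref{prop:one}, whatever the order of the image. By Lemma~\ref{lem:normal} and Proposition~\ref{prop:all}, they are sufficient when the image is infinite.

For given $g$ and $\theta$ there are finitely many types. Take $N\geq60$ larger than the order of the image of each exceptional point in Proposition~\ref{prop:all}. A finite subgroup of $\SO(3)$ of order greater than $60$ preserves a unique axis, so the criteria apply to all images of order greater than $N$. Finally, only finitely many conjugacy classes of representations have an image of order at most $N$.
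\end{proof}

\section{Orbits of dense representations}\label{sec:orbits}

In this section $g\geq1$, and $\chi>0$ is not needed. Previte and Xia \cite{PX1,PX2} state that a representation with dense image has a dense orbit in $\mathcal X$. This cannot be used in every case (see Remark~\ref{rem:PX}). Orbit closures are studied in much greater generality by Golsefidy and Tamam \cite{GoTa}, who to our knowledge first noticed exceptions in low genus. We claim no priority for the next statement, but we prove it in the explicit form we need.

\begin{prop}\label{prop:orbits}
Let $\hat\rho\in\mathcal R$ have dense image. Then one of the following holds.
\begin{enumerate}
\item The $\Gamma$-orbit of $\hat\rho$ is dense in $\mathcal X$.
\item We have $g=1$ and, after renumbering, $\theta_1,\theta_2$ are the only non-integers, $2\theta_1\notin\Z$, and in some standard system
\begin{equation}\label{eq:three}
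\re a=\re(ab)=\re(b^{-1}\gamma_1)=0.
\end{equation}
\item We have $g=2$, all $\theta_j$ are integers, and $\sum(\theta_j-1)$ is odd. In some standard system $\re a=\re(ab)=0$, $b$ has infinite order, $[a_2,b_2]=-b^2$, and $a_2,b_2$ generate a dense subgroup.
\end{enumerate}
\end{prop}

Let $\Omega\subset\mathcal R$ be the orbit of $\hat\rho$ under $\Gamma$ and conjugation. Let $Y$ be an irreducible component of its real Zariski closure. Then $Y$ is invariant under conjugation and under a subgroup of finite index of $\Gamma$, and $\Omega\cap Y$ is Zariski dense in $Y$. A loop is \emph{constant} if its trace is constant on $Y$, and \emph{variable} otherwise.

By Selberg's lemma, the torsion elements of $\hat\rho(\Pi)$ have finitely many traces. Hence, given finitely many variable loops, the points of $\Omega\cap Y$ where all of them have infinite order are Zariski dense in $Y$.

\begin{lem}\label{lem:perp}
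If one loop of a handle $(x,y)$ is constant and the other is variable, then the constant loop and $xy$ have trace zero on $Y$.
\end{lem}

\begin{proof}
Say $x$ is constant; the other case is symmetric. A power of the twist $x\mapsto xy$ preserves $Y$. At a point of $Y$ where $y$ has infinite order, $\re(xz)$ is therefore independent of $z\in T_y$. Taking $z=\pm1$ shows that it vanishes. Such points are Zariski dense.
\end{proof}

\subsection{The generic case}

The next argument is in the spirit of \cite{GX}.

\begin{lem}\label{lem:generic}
The nonseparating simple loops are not all constant. If they are all variable, then case (1) holds.
\end{lem}

\begin{proof}
Fix a point of $\Omega\cap Y$. Given a standard system, let $c$ range over the loops $a_i$, $a_ib_i$ ($i\geq2$) and $\gamma_j$. Each is an outer loop for some system with first pair $(a,b)$. Since $a$, $b$ and the loops $ca$ generate $\Pi$, some nonseparating simple loop is noncentral, and we may take it to be $b$. If $a$ commutes with $b$, then some $c$ does not, and we pass to the handle $(ca,b)$. So we may assume that $a$ and $b$ do not commute.

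The traces of $a,b,ab$ determine a noncommuting pair up to conjugation. For such a pair, $1,a,ab,aba$ is a basis of the quaternions. Thus each $c$ is determined linearly by the traces of $c$, $ca$, $cab$ and $caba$. The last three loops are simple and nonseparating by \eqref{eq:slide}. So is $c$, unless it is a $\gamma_j$, whose trace is prescribed. The same reasoning applies to first-order deformations. Hence the traces of finitely many nonseparating simple loops give an injective immersion of the open subset of $\mathcal X$ where $[a,b]\neq1$.

If these loops were constant, $\tr[a,b]$ would be constant too, and $Y$ would be one conjugacy class. The orbit of $\hat\rho$ would be finite, contradicting Theorem~\ref{thm:BGMW}.

If they are variable, choose $p\in\Omega\cap Y$ where they all have infinite order and $[a,b]\neq1$. Their Hamiltonian vector fields span $T_p\mathcal X$. Let $\phi_1,\dots,\phi_r$ be their flows. We claim that $\phi_k^{s_k}\cdots\phi_1^{s_1}(p)$ lies in the orbit closure for all $k$ and all small $s_1,\dots,s_k$. Assume this for $k$. The rotation number of the next loop is an analytic function of $(s_1,\dots,s_k)$, irrational at the origin, hence irrational on a dense set. Theorem~\ref{thm:Go} then gives the claim for $k+1$.

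The orbit closure thus has nonempty interior. By ergodicity it has full measure, so it contains $\mathcal X$.
\end{proof}

\subsection{The exceptional cases}

\begin{proof}[Proof of Proposition~\ref{prop:orbits}]
By Lemma~\ref{lem:generic}, we may assume that there are both constant and variable nonseparating simple loops. Any two nonseparating simple curves are joined by a sequence of curves in which consecutive terms cross once \cite[Chapter~4]{FM}. So there is a handle $(a,b)$ with $a$ constant and $b$ variable. By Lemma~\ref{lem:perp}, on $Y$ we have
$$\re a=\re(ab)=0,\qquad aba^{-1}=b^{-1},\qquad [a,b]=b^{-2}.$$

\emph{Step 1.} For every outer loop $c$, at every point of $Y$,
\begin{equation}\label{eq:dich}
cb=bc\quad\text{or}\quad\re(b^{-1}c)=0.
\end{equation}
Indeed, if $ca$ is constant, apply Lemma~\ref{lem:perp} to $(ca,b)$. Where $b$ is noncentral, both $a$ and $ca$ lie in $N_b\setminus T_b$, so $c\in T_b$. If $ca$ is variable, apply the lemma to the handle $(ca,ba)$, in which $ba$ is constant. This gives $\re(caba)=0$, and $aba=-b^{-1}$.

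\emph{Step 2.} For $i\geq2$, the loops $a_i,b_i$ are not both central on all of $Y$. Otherwise a band sum of $b$ and $a_i$ would be a variable simple loop crossing $b_i$ once, while $\tr b_i=\pm2$. This contradicts Lemma~\ref{lem:perp}.

From now on we work at one point of $\Omega\cap Y$, where $b$ has infinite order and no pair $a_i,b_i$ is central. Replacing $a_i$ by $a_ib_i$ if necessary, we may assume that $a_i$ is noncentral, and that $a_i\notin N_b$ whenever one of $a_i,b_i$ is outside $N_b$. Then exactly $2g-2+n'$ factors $c_i$ in \eqref{eq:fact} are noncentral, where $n'$ is the number of non-integer $\theta_j$. As the image is dense, some factor lies outside $N_b$; we bring it to the first position. By \eqref{eq:dich} we have $\re(b^{-1}c_1)=0$. Since $c_1$ is not orthogonal to $T_b$, it follows that $\re c_1\neq0$.

\emph{Step 3.} Let $c$ be $c_2$ or $c_2c_3$ in a factorization starting with $c_1$, and suppose that $c$ is noncentral. We show that $c_1c=\pm b^2$.

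Put $u=b^{-1}$, $s=c_1c$ and $c'=c^{-1}c_1c$. The loops $c,s,c'$ are outer loops. Suppose that $s\notin T_b$, so that $\re(us)=0$. The identity $x+x^{-1}=\tr x$ gives
$$c'=\tr(c)\,s-\tr(s)\,c+\tr(c_1)-c_1.$$
Multiplying by $u$ and taking real parts,
$$\re(uc')+\tr(s)\re(uc)=\tr(c_1)\re u\neq0.$$
By \eqref{eq:dich}, $c$ or $c'$ lies in $T_b$. If $c\in T_b$, then $\re(uc_1)=\re(uc_1c)=0$ forces $c_1$ to be orthogonal to $T_b$, which is false. If $c\notin T_b$ and $c'\in T_b$, then $\re(uc)=\re(ucc')=0$ forces $c\in N_b$. Then $c_1=cc'c^{-1}\in T_b$, which is also false.

Hence $s\in T_b$. So $c\notin T_b$, and $0=\re(uc)=\re(c_1bs^{-1})$. We also have $\re(c_1u)=0$, and $c_1$ is not orthogonal to $T_b$. Therefore $bs^{-1}=\pm u$, that is, $s=\pm b^2$.

\emph{Step 4.} Put $e=c_1^{-1}b^2$. It is noncentral, and
\begin{equation}\label{eq:e}
\re e=\re(b^{-2}c_1)=2\re b\,\re(b^{-1}c_1)-\re c_1=-\re c_1\neq0.
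\end{equation}
By Step~3, every noncentral factor after $c_1$ equals $\pm e$. There is at least one, since otherwise \eqref{eq:fact} gives $c_1=\pm b^2$. If there were two, we could bring them to positions $2$ and $3$, and their product $\pm e^2$ would be central or equal to $\pm e$. Both are impossible by \eqref{eq:e}. Thus $2g-2+n'=2$.

If $g=1$ and $n'=2$, we are in case (2). If $g=2$ and $n'=0$, we may take $c_1=a_2$ and $c_2=b_2a_2^{-1}b_2^{-1}$. They have the same trace, so $c_2=-e$ by \eqref{eq:e}, and $[a_2,b_2]=-b^2$. The product of the $\gamma_j=(-1)^{\theta_j-1}$ is then $-1$. The closed group generated by $a_2,b_2$ contains $T_b$ and is not contained in $N_b$, so it is $\SU(2)$. This is case (3).
\end{proof}

For $g=n=1$ only case (1) occurs, and we recover the theorem of \cite{PX1}. Since $\SU(2)$ is compact, it can be stated as follows.

\begin{cor}\label{cor:handle}
Let $u,v$ generate a dense subgroup of $\SU(2)$, and let $[u',v']=[u,v]$. Then some conjugate of $(u',v')$ by an element of $T_{[u,v]}$ lies in the closure of the orbit of $(u,v)$ under the twists $(u,v)\mapsto(uv,v)$ and $(u,v)\mapsto(u,vu)$.
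\end{cor}

\section{Spherical structures with dense monodromy}\label{sec:dense}

We will use the following \emph{folded lunes}. Take a lune of angle $\lambda>0$, immersed if $\lambda\geq2\pi$. Cut its boundary into $k$ segments at the two corners and at $k-2$ other points, leaving one side uncut. Fold each segment at its midpoint. The result is a sphere with $k$ singularities of angle $\pi$ and a vertex $v$ of angle $2\lambda+(k-2)\pi$. Its monodromy is generated by the half-turns about the midpoints, and their product is the monodromy around $v$.

We also note that two simple loops crossing once, whose monodromies are half-turns $A$ and $A'$, give a handle with $\re a=\re(ab)=0$ in which $b$ has monodromy $A'A$.

\subsection{Genus one}

We begin with the obstruction.

\begin{prop}\label{prop:obstr}
Let $g=1$, $n=2$, $\theta_1=\theta_2+1$ and $2\theta_2\notin\Z$. If $\rho\circ\sigma$ is conjugate to $\rho$, then $\rho$ is not realized.
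\end{prop}

\begin{proof}
Suppose that $f$ is the developing map of such a metric, and represent $\sigma$ by the holomorphic involution. Composing $f\circ\sigma$ with a rotation gives a map $h$ with the same monodromy as $f$. The two maps are distinct, because they define different angles at $x_1$. The quadratic differential
$$Q=\frac{df\,dh}{(f-h)^2}$$
is unchanged when the same M\"obius map is applied to $f$ and $h$. It is therefore single-valued. It has no zero outside $x_1,x_2$, since $f$ and $h$ are locally injective there.

Near $x_i$, normalize the common local monodromy to be multiplication by $e^{2\pi i\theta_2}$. This number is different from its inverse, so both maps tend to $0$. Up to order they are $z^{\theta_2}$ and $z^{\theta_2+1}$ times nonvanishing holomorphic functions. Hence $Q$ has a simple pole at $x_i$. But a quadratic differential on a torus has as many zeros as poles.
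\end{proof}

In the rest of this subsection, $g=1$, $\theta_1$ and $\theta_2$ are the only non-integers, and $m=\sum_{j\geq3}(\theta_j-1)$. We say that $\rho$ is \emph{paired} if $\rho(\gamma_1)=\rho(\gamma_2)$ in a standard system where these two loops come first among the $\gamma_j$. By a braid move, their order does not matter.

\begin{lem}\label{lem:paired}
Suppose that a lift of $\rho$ in $\mathcal R$ satisfies \eqref{eq:three}. Then:
\begin{enumerate}
\item $\rho$ is paired, in a system whose handle generates a subgroup of index at most $2$ of $\rho(\Pi)$;
\item one of $\theta_1+m+\theta_2$ and $\theta_1+m-\theta_2$ is an odd integer;
\item if $n=2$, then $\rho\circ\sigma$ is conjugate to $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The loops $A=a$, $B=ab$ and $C=b^{-1}\gamma_1$ give half-turns that generate $\rho(\Pi)$. The relation gives $\gamma_1\gamma_2=(-1)^mb^2$. Apply \eqref{eq:slide} with $c=\gamma_1$. The new peripheral loops are
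$$b\gamma_1b^{-1}=b^2Cb^{-1},\qquad \gamma_1\gamma_2\gamma_1^{-1}=\pm b^2C^{-1}b^{-1},$$
and they agree up to sign. The group generated by the new handle $(\gamma_1a,b)$ contains $A^{-1}B$ and $CA$, hence all words of even length in the three half-turns. This proves (1).

As in \eqref{eq:e}, we have $\re\gamma_2=(-1)^{m+1}\re\gamma_1$, which gives (2).

If $n=2$, then $A,B,C$ generate $\Pi$ freely, with $\gamma_1=A^{-1}BC$ and $\gamma_2^{-1}=BA^{-1}C$. This is the presentation given by a hexagon with opposite sides identified, the generators being the loops through its center and the midpoints of opposite sides. The central symmetry represents $\sigma$ and inverts each generator. Since half-turns are involutions, (3) follows.
\end{proof}

\begin{prop}\label{prop:constr}
Suppose that $\chi>0$, that $2\theta_1\notin\Z$, and that one of $\theta_1+m\pm\theta_2$ is an odd integer. Unless $m=0$ and $|\theta_1-\theta_2|=1$, some paired representation is realized.
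\end{prop}

\begin{proof}
The hypotheses are symmetric, so we assume $\theta_1\geq\theta_2$.

\emph{Case $\theta_1=\theta_2$ and $m=1$.} Here $\theta_1>\frac12$. Take a folded lune with $k=3$ whose vertex has angle $2\pi\theta_1$. Its double cover branched at the three midpoints and at a regular point $y$ is a torus with angles $2\pi(\theta_1,\theta_1,2)$. An arc from $y$ to $v$ lifts to an arc from $x_1$ to $x_2$. The two peripheral loops along this arc have the same projection, so the monodromy is paired.

In all other cases, Lemma~\ref{lem:split} lets us replace $\theta_1$ by $\theta_1+m$. We may then assume that $m=0$ and $\theta_1-\theta_2\neq1$. Also $\theta_1-\theta_2\neq2$, since otherwise $\theta_1+\theta_2$ would be an integer and so would $2\theta_1$.

\emph{Case $\theta_1-\theta_2>2$.} Put $\varphi=\theta_1-\theta_2-1>1$. Take a folded lune with $k=3$ whose vertex has angle $\pi\varphi$. Its double cover branched at the three midpoints and at $v$ is a torus $X$ with one singularity of angle $2\pi\varphi$ (compare \cite{EMP}). A short segment of the lune gives a simple geodesic loop of length less than $\pi$ based at this singularity.

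We use a surgery from \cite{MP1}. Slit a football of angle $2\pi\theta_2$ along a meridian arc of the same length starting at a tip, and insert it along this loop. The singularity $x_1$ now has angle $2\pi(\varphi+\theta_2+1)=2\pi\theta_1$, and the other tip is a singularity $x_2$ of angle $2\pi\theta_2$. Choose $\gamma_1,\gamma_2$ along a meridian from $x_1$ to $x_2$. They are rotations of angles $2\pi\theta_1$ and $-2\pi\theta_2$ about the same oriented axis. If $\theta_1+\theta_2$ is an integer, the monodromy is paired.

Otherwise $\varphi$ is an even integer. The three half-turns of the folded lune then have trivial product, so they form a Klein group $V$ with the identity. The monodromy of $X$ is $V$. The complement of the meridian has the same monodromy as $X$, because the far end of the slit is a regular point of the football.

Let $A\in V$ be the half-turn about the midpoint of the uncut side. The corners of the lune lie on the great circle orthogonal to the axis of $A$, and $V$ preserves this circle. So the axis of $\gamma_1$ is orthogonal to that of $A$. Choose the handle so that $b$ maps to $A$ and $a$ to another nontrivial element of $V$. Then \eqref{eq:three} holds, and Lemma~\ref{lem:paired} applies.

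\emph{Case $\theta_1-\theta_2<2$.} Now $\theta_1+\theta_2$ is odd, and it is at least $3$ because $\chi>0$. Write $(\theta_1,\theta_2)=(\alpha+j,3-\alpha+j)$ with $j\geq0$ an integer and $\frac32\leq\alpha<\frac52$.

For $|h|<\frac\pi2$ and $k\in\Z/6$, let $v_k$ be the point of longitude $k\pi/3$ and latitude $(-1)^kh$. Then $v_{k+3}=-v_k$. Joining consecutive points by shortest arcs gives a simple closed curve; consider the hexagon on its northern side. The half-turn with axis $v_k-v_{k+1}$ sends $v_k,v_{k+1}$ to $v_{k+4},v_{k+3}$. Gluing opposite sides by these half-turns gives a torus with angles $3\beta$ and $6\pi-3\beta$, where $\beta$ is the angle of the hexagon at $v_0$.

The two sides at $v_0$ extend the sides of the equilateral triangle $v_0v_2v_4$. So $\beta$ tends to $\pi/3$ at one end of the range of $h$, and to $5\pi/3$ at the other. We can thus choose $h$ with $3\beta=2\pi\alpha$. Inserting $j$ slit spheres along a side gives the angles $2\pi(\theta_1,\theta_2)$ without changing the monodromy.

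Two of the side pairings give a handle with $\re a=\re(ab)=0$. If $\re b=0$, the three axes are pairwise orthogonal by the threefold symmetry. The monodromy is then a Klein group, contradicting $2\theta_1\notin\Z$. So $\re b\neq0$. From $\gamma_1\gamma_2=b^2$ we get
$$\re\gamma_2=2\re b\,\re(b^{-1}\gamma_1)-\re\gamma_1.$$
As $\theta_1+\theta_2$ is odd, $\re\gamma_2=-\re\gamma_1$. Hence \eqref{eq:three} holds, and Lemma~\ref{lem:paired} applies.
\end{proof}

\begin{prop}\label{prop:g1}
If $\chi>0$, a representation in case (2) of Proposition~\ref{prop:orbits} is realized, unless $n=2$ and $|\theta_1-\theta_2|=1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:paired}, $\rho$ is paired in a system whose handle generates a dense subgroup, and Proposition~\ref{prop:constr} gives a realized paired representation $\rho'$. After acting by $\Gamma$ and conjugating, they are paired in the same system and their lifts in $\mathcal R$ agree on $\gamma_1$.

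In both lifts $\gamma_2=\pm\gamma_1$, and the sign is determined by the traces, which are nonzero. So the two handles have the same commutator $\pm\gamma_1^{-2}$. It is noncentral, and its centralizer is $T_{\gamma_1}$. By Corollary~\ref{cor:handle}, the orbit closure of $\rho$ contains a conjugate of $\rho'$. Lemma~\ref{lem:open} concludes.
\end{proof}

\subsection{Genus two}

\begin{prop}\label{prop:g2}
If $\chi>0$, a representation in case (3) of Proposition~\ref{prop:orbits} is realized.
\end{prop}

\begin{proof}
The integer $\varphi=1+\sum(\theta_j-1)=\chi+3$ is even and at least $4$. Write $|\re b|=\cos\delta$ with $0<\delta<\frac\pi2$. Take a folded lune with $k=5$ whose vertex has angle $\pi\varphi$, and in which two adjacent segments of the cut side have length $\delta$. Its double cover branched at the five midpoints and at $v$ has genus two and one singularity, of angle $2\pi\varphi$.

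The monodromy around $v$ is trivial. The two chosen segments lift to simple loops crossing once, whose monodromies are half-turns about points at distance $\delta$. Splitting the singularity by Lemma~\ref{lem:split}, we obtain a realized representation whose lift has a handle with $\re a'=\re(a'b')=0$ and $|\re b'|=\cos\delta$.

Changing the sign of $b'$ if necessary and conjugating, we may assume that $b'=b$. Then $a'\in aT_b$, and the relation gives $[a_2',b_2']=-b^2$. By Corollary~\ref{cor:handle} applied to the second handle, the orbit closure of $\hat\rho$ contains $(a,b,za_2'z^{-1},zb_2'z^{-1})$ for some $z\in T_b$. As $b$ has infinite order, twisting along $b$ replaces $a$ in the limit by any element of $aT_b$, for instance $za'z^{-1}$. So the orbit closure contains a realized representation, and Lemma~\ref{lem:open} concludes.
\end{proof}

\subsection{General case}

\begin{lem}\label{lem:irr}
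If $g\geq1$, $\chi>0$ and $\mathcal X\neq\emptyset$, then the realized classes form a nonempty open subset of $\mathcal X$.
\end{lem}

\begin{proof}
Openness is Lemma~\ref{lem:open}. Theorem~\ref{thm:MP} gives a metric. If its lifted monodromy is irreducible, we are done. Otherwise it is co-axial, and by Propositions~\ref{prop:one} and~\ref{prop:all} all but finitely many points of its torus $\TT$ are realized. Choose a realized point where $a_1$ is central and, if $g\geq2$, where $a_2$ is noncentral. If $g=1$, some $\gamma_j$ is noncentral, since otherwise $[a_1,b_1]=1$ on all of $\mathcal R$ and $\mathcal X$ is empty.

As $a_1$ is central, we can move $b_1$ slightly off the common circle subgroup and keep the relation. The new representation is irreducible, and it is realized by Lemma~\ref{lem:open}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The exceptional representations are not realized, by Proposition~\ref{prop:obstr}. Let $\rho$ be any other compatible representation with dense image, and apply Proposition~\ref{prop:orbits} to a lift in $\mathcal R$. In case (1), the orbit meets the open set of Lemma~\ref{lem:irr}, so $\rho$ is realized. In case (3), we apply Proposition~\ref{prop:g2}. In case (2), Proposition~\ref{prop:g1} applies unless $n=2$ and $|\theta_1-\theta_2|=1$. But then $\rho$ would be exceptional, by Lemma~\ref{lem:paired}(3).
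\end{proof}

\begin{rem}\label{rem:PX}
The exceptional family is nonempty whenever $\theta_1=\theta_2+1$, $\theta_2>\frac12$ and $2\theta_2\notin\Z$. It suffices to take generic imaginary unit quaternions $A,B,C$ with $\re(A^{-1}BC)=-\cos\pi\theta_1$ in the proof of Lemma~\ref{lem:paired}. These representations have dense image, but their orbits avoid the open set of Lemma~\ref{lem:irr}. This is why we do not rely on \cite{PX2}.
\end{rem}

\subsection{Comparison}

Letting the type vary in Proposition~\ref{prop:all} gives back the existence problem for angles solved in \cite{GT}. The angles alone do not decide which dihedral representations occur.

\begin{ex}
Let $g=2$ and $\theta=(\frac52,\frac52)$. If $O=\{1,2\}$, then $t=1$, and every strictly dihedral representation of this type with infinite image is realized. If $O=\emptyset$, then $t=-4$, and none is.
\end{ex}

\begin{rem}
The hypothesis $l\geq k$ in Proposition~6.4 of \cite{GT}, in the version we consulted, should read $l\leq k$. For instance, on the sphere the angles $(3\pi,3\pi,5\pi,\alpha,5\pi-\alpha)$ with $\alpha/\pi$ irrational are realized by Theorem~\ref{thm:dih}, taking for $O$ the points of angles $5\pi$ and $3\pi$.
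\end{rem}

Finally, the bound $N$ in Theorem~\ref{thm:finite} cannot be dropped. For $g=1$ and $\theta=(3)$, the trivial representation satisfies the conditions of Theorem~\ref{thm:coax}, but its developing map would have degree one. In general, a metric with finite monodromy $G$ is a branched cover of $\mathbb S^2/G$ with constrained ramification. The remaining representations thus lead to the Hurwitz existence problem, for which we refer to \cite{SWZ}.

\end{document}
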